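\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\W}{\mathfrak{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\ax}[1]{\textnormal{\textbf{[#1]}}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ore}{Ore}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

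\title{Bicategories of fractions without filteredness:\\
optimal conditions and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the theorem of Pronk and Scull on bicategories of fractions in two directions. First, we replace their hypotheses by a strictly weaker condition under which the hom-categories of the localization are still explicit categories of spans. This condition is necessary and sufficient for that description to hold in every bicategory 1-fibred over the given one, and it produces localizations that no class satisfying the earlier hypotheses can produce. Second, we show that the earlier hypotheses characterize the filtered case, and we prove this for enriched $\infty$-categories. We obtain a calculus of fractions for $(\infty,n)$-categories, and we find that the bicategory of Pronk and Scull is also the $(\infty,2)$-categorical localization. We apply the first result to topological categories.
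\end{abstract}

\section{Introduction}

Our aim is to find out how far the hypotheses of the bicalculus of fractions can be relaxed. We have two goals. The first is a condition on a class $\W$ of arrows in a bicategory $\B$ that is weaker than the conditions of Pronk and Scull \cite{PS}, that still lets us write arrows of the localization as spans and 2-cells as composites of the usual diagrams, and that is optimal in a precise sense. The second is to locate the conditions of \cite{PS} within this picture and to carry the calculus to all dimensions.

The main theorem of \cite[Section 3]{PS} constructs the localization $\B[\W^{-1}]$ from spans under five conditions \ax{WB1}--\ax{WB5}, which weaken those of Pronk \cite{Pr}. Pronk and Scull also show that the closure of such a class under composition satisfies the original conditions. Their theorem therefore gives smaller presentations of the same localizations. The axioms found later in \cite{BPS}, and those of \cite{MS} in the case where arrows are inverted, are again equivalent to the ones in \cite{Pr}. The restrictive condition is \ax{WB4}: when $w\in\W$ and $wf=wg$, it forces $f$ and $g$ to become isomorphic after restriction along an arrow of $\W$. This rules out inverting a projection such as $\mathbb R\to 1$ in the way homotopy theory requires.

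For our first goal we give up \ax{WB4}. Consider arrows $v\colon A'\to A$ and $w\colon X\to Y$ in $\W$. We may try to lift a cell of $\B(A',Y)$ through $w$, after restricting it along some $u$ with $vu\in\W$. Such lifts form a 2-category, and we ask for the following.
\begin{itemize}
\item \ax{O0} The 2-category of lifts of an arrow is simply connected.
\item \ax{O1} The 2-category of lifts of a 2-cell is connected.
\item \ax{O2} The 2-category of lifts of a composable pair of 2-cells is non-empty.
\end{itemize}
These conditions imply a single condition \ax{SF}, which says that the composite of two spans is essentially unique, functorially in the first span. Under \ax{SF} we prove that
\begin{equation}\label{formula}
\B[\W^{-1}](A,X)\;\simeq\;\colim_{(Z\to A)\in(\W/A)^{\rm op}}\B(Z,X).
\end{equation}
The objects on the right are spans. The morphisms are finite composites of the 2-cell diagrams of \cite{Pr,PS}, subject to explicit relations. Allowing composites rather than single diagrams is the price of the weaker hypotheses.

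Pronk's conditions pass from $\B$ to any bicategory 1-fibred over it \cite{BPS}, and it is natural to ask the same of any replacement. Among conditions with this property, \ax{SF} is the weakest that gives (\ref{formula}). Indeed, Theorem~\ref{main} and Corollary~\ref{PScase} show that
\[
\ax{WB1}\text{--}\ax{WB5}\;\Longrightarrow\;\ax{O0}\text{--}\ax{O2}\;\Longrightarrow\;\ax{SF}\;\Longleftrightarrow\;
\begin{array}{l}\text{(\ref{formula}) holds in every}\\ \text{bicategory 1-fibred over }\B.\end{array}
\]
When all 2-cells of $\B$ are invertible, \ax{SF} is equivalent to \ax{O0} alone. Our guiding example is the 2-category of topological categories, where we invert the essential equivalences together with the projections $Y\times\mathbb R\to Y$. This class satisfies the new conditions, and no class satisfying \ax{WB1}--\ax{WB5} has the same localization.

For our second goal we show that \ax{WB1}--\ax{WB5} hold exactly when (\ref{formula}) holds and the colimit is filtered. We prove this in Theorem~\ref{filtered} for any compactly generated base of enrichment with compact unit, which yields explicit axioms for weak 3-categories and for $(\infty,n)$-categories. Theorem~\ref{enriched} gives a sufficient condition in the enriched setting that does not require filteredness.

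Several earlier results are related to ours. Under Pronk's conditions, formula (\ref{formula}) is due to Bustillo Vazquez, Pronk and Szyld \cite{BPS}, following Gabriel and Zisman \cite{GZ}. Descriptions by spans without filteredness are well known for categories with suitable pullbacks; see for instance \cite{BG,No}. For $(\infty,1)$-categorical localizations there are the calculi of Dwyer and Kan \cite{DK}, Cisinski \cite[Section 7.2]{Ci}, Carranza, Kapulkin and Lindsey \cite{CKL}, and Arakawa and Cnossen \cite{AC}. These do not treat non-invertible 2-cells, where the added difficulty is that colimits of categories are not stable under pullback. Our Lemma~\ref{criterion} adapts Cisinski's criterion \cite[Theorem 7.2.8]{Ci}; see also \cite{ACK}. The pattern of connectivities in \ax{O0}--\ax{O2} is borrowed from Kahn and Sujatha \cite{KS}, who use it to compare localizations of two ordinary categories.

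The sections are arranged as follows. Section~\ref{conditions} defines the categories of spans and states the new conditions. Section~\ref{construction} proves the main theorem. Section~\ref{higher} treats higher dimensions and the filtered case, and Section~\ref{examples} contains the examples. Two appendices hold technical lemmas on nerves and on cell complexes.

\section{Conditions for a Stable Calculus of Fractions}\label{conditions}

We first describe the categories that should be the hom-categories of the localization. We then state the conditions that will guarantee this.

Throughout, $\B$ is a bicategory, small with respect to some universe. Our notions are invariant under biequivalence, so we suppress coherence cells and take $\B$ to be a 2-category when convenient. We always assume that $\W$ contains the identities and is closed under invertible 2-cells. These are conditions \ax{WB1} and \ax{WB5}, and imposing them does not change the localization. The other three conditions of \cite{PS}, which we do \emph{not} assume, are as follows.
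\begin{itemize}
\item \ax{WB2} If $v,w\in\W$ are composable, then $vwu\in\W$ for some arrow $u$.
\item \ax{WB3} If $w\in\W$ and $f$ have the same codomain, then $fu\cong wg$ for some $g$ and some $u\in\W$.
\item \ax{WB4} For $w\in\W$, each $\alpha\colon wf\Rightarrow wg$ has a lifting $(u,\beta)$, with $u\in\W$ and $w\beta=\alpha u$. For two liftings $(u_i,\beta_i)$ there is an invertible $\varepsilon\colon u_1s\Rightarrow u_2t$ with $u_1s\in\W$ and $g\varepsilon\cdot\beta_1s=\beta_2t\cdot f\varepsilon$.
\end{itemize}

We view groupoids as spaces and $(2,1)$-categories as $\infty$-categories. We write $K^\simeq$ for the groupoid of isomorphisms in a category $K$, and $[k]$ for the poset $0<\dots<k$. Limits and colimits in $\Cat$ are taken in the $(2,1)$-category of categories; that is, they are bilimits and bicolimits.

\subsection{Categories of Spans}

A \emph{localization} is a homomorphism $J\colon\B\to\B[\W^{-1}]$ that induces, for each bicategory $\D$, a biequivalence from $\Hom(\B[\W^{-1}],\D)$ to the full sub-bicategory $\Hom_\W(\B,\D)$ of homomorphisms that send $\W$ to equivalences.

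Localizations exist by a standard argument. Replace $\B$ by its strictification, whose underlying category is free on a graph. Every homomorphism from such a 2-category to a 2-category is equivalent to a 2-functor (compare \cite{La}). Now freely adjoin to each $w\in\W$ the data of an adjoint equivalence. The underlying category remains free. A 2-functor that inverts $\W$ extends by a choice of adjoint inverses. A pseudo, lax or oplax transformation whose structure cells at $\W$ are invertible extends uniquely by taking mates, and modifications need no new data. Thus $J$ can be taken to be the identity on objects, and it also has the lax and oplax universal properties stated in \cite{PS}. The task of a calculus of fractions is to compute its hom-categories.

For arrows $z\colon Z\to A$ and $v\colon A'\to A$, let $\sh{z,v}$ be the fibre of $v_*\colon\B(Z,A')\to\B(Z,A)$ over $z$. Its objects are pairs $(u,\alpha)$ with $\alpha\colon z\cong vu$. Its morphisms are the 2-cells $\gamma\colon u\Rightarrow u'$, not necessarily invertible, with $v\gamma\cdot\alpha=\alpha'$. These are the hom-categories of the slice $\B/A$. Let $\W/A$ be the $(2,1)$-category whose objects are the arrows of $\W$ with codomain $A$, with hom-groupoids $\sh{z,v}^\simeq$. It has the terminal object $1_A$, so it is weakly contractible. From now on $\colim_z$ denotes a colimit over $(\W/A)^{\rm op}$, and $Z$ denotes the domain of $z$.

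\begin{dfn}
The \emph{category of fractions} from $A$ to $X$ is $\Fr(A,X)=\colim_z\B(Z,X)$.
\end{dfn}

The usual presentation of a pseudo colimit makes this explicit. The objects are the spans $(z,f)$ with $z\colon Z\to A$ in $\W$ and $f\colon Z\to X$. The morphisms are generated by
\begin{itemize}
\item a morphism $\beta\colon(z,f)\to(z,f')$ for each 2-cell $\beta\colon f\Rightarrow f'$;
\item an isomorphism $c_{u,\alpha}\colon(z,fu)\to(v,f)$ for each $(u,\alpha)\colon z\to v$ in $\W/A$ and each $f$.
\end{itemize}
The relations say that 2-cells compose as in $\B$, that $c$ is natural in $f$ and respects identities and composites, and that $c_{u',\alpha'}\cdot f\gamma=c_{u,\alpha}$ for each 2-cell $\gamma\colon(u,\alpha)\Rightarrow(u',\alpha')$ of $\W/A$.

A 2-cell diagram in the sense of \cite{PS} consists of $\alpha\colon zu\cong z'u'$ and $\beta\colon fu\Rightarrow f'u'$ with $zu\in\W$. It determines the morphism
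\[
(z,f)\cong(zu,fu)\xrightarrow{\ \beta\ }(zu,f'u')\cong(z',f').
\]
Every morphism of $\Fr(A,X)$ is a finite composite of morphisms of this form.

Let $H\colon\B\to\Cat$ be a homomorphism that inverts $\W$. The Yoneda lemma gives
\begin{equation}\label{rep}
\Hom(\Fr(A,-),H)\simeq\lim_{z\in\W/A}H(Z)\simeq H(A).
\end{equation}
The second equivalence holds because the functors $H(z)$ identify the diagram with a constant one and $\W/A$ is weakly contractible. The composite is evaluation at the span $(1_A,1_A)$. In particular, the identity of $A$ determines a transformation
\[
\Phi_A\colon\Fr(A,-)\to\B[\W^{-1}](A,J-),\qquad (z,f)\mapsto Jf\circ(Jz)^{-1}.
\]

\begin{dfn}
The pair $(\B,\W)$ \emph{admits fractions} if every $\Phi_A$ is an equivalence.
\end{dfn}

\begin{lma}\label{criterion}
The pair $(\B,\W)$ admits fractions if and only if $\Fr(A,w)$ is an equivalence for each object $A$ and each $w\in\W$.
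\end{lma}

\begin{proof}
The codomain of $\Phi_A$ inverts $\W$, which proves necessity. Conversely, suppose that $\Fr(A,-)$ lies in $\Hom_\W(\B,\Cat)$. By (\ref{rep}) it represents $H\mapsto H(A)$ on this bicategory. So does $\B[\W^{-1}](A,J-)$, by the universal property of $J$ and the Yoneda lemma. Since $\Phi_A$ preserves the universal elements, it is an equivalence.
\end{proof}

\subsection{The New Conditions}

Fix $v\colon A'\to A$ in $\W$ and a functor $\sigma\colon[k]\to\B(A',Y)$. For $k=0,1,2$, this is an arrow, a 2-cell, or a composable pair of 2-cells. For arbitrary arrows $z\colon Z\to A$ and $y\colon X\to Y$, form the pseudo pullback
\begin{equation}\label{M}
\vcenter{\xymatrix@C=7em{
M(z,y)\ar[r]\ar[d] & \B(Z,X)\ar[d]^{y_*}\\
[k]\times\sh{z,v}\ar[r]_{(t,u,\alpha)\mapsto\sigma(t)u} & \B(Z,Y).
}}
\end{equation}
Its objects are the tuples $(t,u,\alpha,g,\varepsilon)$ with $\varepsilon\colon\sigma(t)u\cong yg$. For $w\colon X\to Y$ in $\W$ we put
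\[
\Ore(v,\sigma,w)=\colim_zM(z,w).
\]
Our condition for \emph{stable fractions} is the following.
\begin{itemize}
\item \ax{SF} For $k=0,1,2$ and all $v,\sigma,w$ as above, the projection $\Ore(v,\sigma,w)\to[k]$ is an equivalence of categories.
\end{itemize}

It is often easier to work with invertible data only. Let $\Lift(v,\sigma,w)$ be the $(2,1)$-category of elements of the groupoid-valued presheaf
\begin{equation}\label{liftpresheaf}
z\longmapsto\sh{z,v}^\simeq\times_{\Map([k],\B(Z,Y))}\Map([k],\B(Z,X))
\end{equation}
on $\W/A$, where $\Map=\Fun^\simeq$. Its classifying space $|\Lift(v,\sigma,w)|$ is the colimit of (\ref{liftpresheaf}) in spaces. Up to equivalence, its objects are the triples
\[
u\colon Z\to A'\ \text{ with } vu\in\W,\qquad \rho\colon[k]\to\B(Z,X),\qquad \varepsilon\colon\sigma u\cong w\rho.
\]
An arrow $(u',\rho',\varepsilon')\to(u,\rho,\varepsilon)$ is an arrow $s\colon Z'\to Z$ with isomorphisms $u'\cong us$ and $\rho'\cong\rho s$ that are compatible with $\varepsilon$ and $\varepsilon'$. The 2-cells are the compatible invertible 2-cells. The conditions from the introduction now read as follows, for $k=0,1,2$.
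\begin{itemize}
\item \ax{O$k$} The space $|\Lift(v,\sigma,w)|$ is $(1-k)$-connected for all $v,w\in\W$ and $\sigma\colon[k]\to\B(A',Y)$.
\end{itemize}
Here $(-1)$-connected means non-empty, and connected spaces are non-empty.

\begin{rmks}
\begin{enumerate}
\item For $k=0$, both constructions are built from the squares that one could use to compose a span $(v,f)$ with a span $(w,h)$.
\item Condition \ax{SF} implies that such squares exist. Taking $v$ to be an identity gives \ax{WB3}, and taking $f$ to be an identity gives \ax{WB2}. Condition \ax{WB4} does not follow, as Example~\ref{topcat} shows.
\end{enumerate}
\end{rmks}

\section{The Bicategory of Fractions under the New Conditions}\label{construction}

In this section we show that \ax{SF} gives a bicategory of fractions and that it follows from \ax{O0}--\ax{O2}. We then prove that it is necessary in the fibred sense.

\subsection{Sufficiency}\label{sufficiency}

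We want to decompose $\B(-,Y)$ as a colimit and pull the decomposition back along $w$. Such pullbacks do not preserve colimits in $\Cat$, so we pass to nerves. Let $\Theta\subset\Cat$ be the full subcategory on $[0],[1],[2]$, and let $\mathcal P(\Theta)$ be the $\infty$-category of presheaves of spaces on it. The nerve
\[
N\colon\Cat\to\mathcal P(\Theta),\qquad (NK)_k=\Map([k],K),
\]
has a left adjoint $\tau$, and is fully faithful by Lemma~\ref{dense}.

Fix an object $A$. For $P\colon(\W/A)^{\rm op}\to\mathcal P(\Theta)$, put $\Gamma P=\tau(\colim_zP(z))$. The functor $\Gamma$ preserves colimits, and $\Gamma(NF)\simeq\colim_zF(z)$ for each diagram $F$ of categories. Write $F_X(z)=N\B(Z,X)$, so that $\Gamma F_X\simeq\Fr(A,X)$.

Given $w\colon X\to Y$, call an object $P\to F_Y$ \emph{good for $w$} if
\[
\Gamma(P\times_{F_Y}F_X)\longrightarrow\Gamma P
\]
is an equivalence. Colimits of presheaves of spaces are stable under pullback. Hence the good objects are closed under colimits and retracts over $F_Y$.

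For $v$ and $\sigma$ as in (\ref{M}), let $P_{v,\sigma}=N([k]\times\sh{-,v})$, mapped to $F_Y$ by the bottom arrow of that square. Since $N$ preserves pullbacks, $P_{v,\sigma}$ is good for $w$ exactly when
\begin{equation}\label{goodmap}
\Ore(v,\sigma,w)\longrightarrow[k]\times\colim_z\sh{z,v}\simeq\Ore(v,\sigma,1_Y)
\end{equation}
is an equivalence. This functor commutes with the projections to $[k]$.

\begin{prop}\label{SFsuffices}
If $\W$ satisfies \ax{SF}, then $(\B,\W)$ admits fractions.
\end{prop}

\begin{proof}
Fix $A$ and $w\colon X\to Y$ in $\W$. By Lemma~\ref{criterion} it suffices to show that $F_Y$ itself is good for $w$. Condition \ax{SF}, applied to $w$ and to $1_Y$, shows that both sides of (\ref{goodmap}) project to $[k]$ by equivalences. So each $P_{v,\sigma}$ is good.

Regard $F_Y$ as a presheaf on $\Theta\times\W/A$. Its $(2,1)$-category of elements $\mathcal I$ has the triples $(k,v,\sigma)$ as objects, and $F_Y$ is the colimit over $\mathcal I$ of the representable presheaves $N([k]\times\sh{-,v}^\simeq)$.

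The inclusions $[k]\times\sh{z,v}^\simeq\subseteq[k]\times\sh{z,v}$ are 2-natural in $[k]$, $v$ and $z$, and the colimit cocone extends along them. Indeed, its component at $(k,v,\sigma)$ is $(t,u,\alpha)\mapsto\sigma(t)u$. An arrow $(k,v,\sigma)\to(l,v',\sigma')$ of $\mathcal I$ consists of $\varphi\colon[k]\to[l]$, an arrow $(s,\delta)\colon v\to v'$ and an isomorphism $\theta\colon\sigma\cong(\sigma'\varphi)s$. The structure cell of the cocone at this arrow has components $\theta_tu$. By interchange, these formulas are natural with respect to all 2-cells $u\Rightarrow u'$, invertible or not.

Taking colimits, we obtain a factorization of the identity,
\[
F_Y\longrightarrow\colim_{(k,v,\sigma)\in\mathcal I}P_{v,\sigma}\longrightarrow F_Y.
\]
So $F_Y$ is a retract of a colimit of good objects, and is therefore good.
\end{proof}

We call a map of spaces $n$-connected, or $n$-truncated, when all its homotopy fibres are. These two classes form a factorization system. In particular, $n$-connected maps are closed under pushouts and under colimits in the arrow category, and if $p$ and $qp$ are $n$-connected then so is $q$ \cite[5.2.8.6 and 5.2.8.16]{HTT}.

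\begin{prop}\label{OimpliesSF}
Conditions \ax{O0}--\ax{O2} imply \ax{SF}.
\end{prop}

\begin{proof}
We first show that every $P\to F_Y$ is good for every $w\colon X\to Y$ in $\W$. Put $P'=P\times_{F_Y}F_X$ and fix $k\le2$. The presheaf $P_k$ on $\W/A$ is a colimit of representables $\sh{-,v}^\simeq$. Each composite $\sh{-,v}^\simeq\to P_k\to(F_Y)_k$ is classified by some $\sigma\colon[k]\to\B(A',Y)$, and its pullback to $(F_X)_k$ is the presheaf (\ref{liftpresheaf}). The colimit of a representable presheaf is a point. Hence
\begin{equation}\label{levelwise}
\colim_zP'_k(z)\longrightarrow\colim_zP_k(z)
\end{equation}
is a colimit, in the arrow category, of maps $|\Lift(v,\sigma,w)|\to *$. By \ax{O$k$} it is $(1-k)$-connected. Lemma~\ref{connectivity} now shows that $P$ is good.

Apply this with $v\colon A'\to A$ in the role of $w$, and with the terminal presheaf mapped to $F_A$ by $z\mapsto z$. Its pullback is $N\sh{-,v}$. As $\W/A$ is weakly contractible, we find that $\colim_z\sh{z,v}\simeq[0]$. Since $P_{v,\sigma}$ is good for $w$, (\ref{goodmap}) then gives $\Ore(v,\sigma,w)\simeq[k]$.
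\end{proof}

\subsection{Fibred Bicategories and Necessity}

We use the terminology of \cite{BPS}. Let $p\colon\E\to\B$ be a homomorphism. An arrow $e'\to e$ of $\E$ is \emph{cartesian} if, for each object $d$, the functor
\[
\E(d,e')\longrightarrow\E(d,e)\times_{\B(pd,pe)}\B(pd,pe')
\]
is an equivalence. The homomorphism $p$ is a \emph{1-fibration} if each arrow $B\to pe$ has a cartesian lift with codomain $e$. We write $\W_p$ for the class of cartesian arrows that $p$ sends into $\W$. It satisfies \ax{WB1} and \ax{WB5}.

\begin{lma}\label{inherit}
Let $p\colon\E\to\B$ be a 1-fibration. Then $\W_p/a\to\W/pa$ is an equivalence for each object $a$. If $\W$ satisfies \ax{SF}, so does $\W_p$.
\end{lma}

\begin{proof}
When $v\colon a'\to a$ is cartesian, taking fibres over $z\colon d\to a$ in the defining pullback gives $\sh{z,v}\simeq\sh{pz,pv}$. So $\W_p/a\to\W/pa$ is fully faithful. It is surjective on objects because cartesian lifts exist.

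Now let $w\colon x\to y$ be in $\W_p$ and let $\sigma\colon[k]\to\E(a',y)$. Paste (\ref{M}) with the pullback expressing that $w$ is cartesian. Together with the previous paragraph, this gives $M(z,w)\simeq M(pz,pw)$ over $[k]$, naturally in $z$. Hence $\Ore(v,\sigma,w)\simeq\Ore(pv,p\sigma,pw)$ over $[k]$.
\end{proof}

\begin{prop}\label{necessity}
If $(\E,\W_p)$ admits fractions for every 1-fibration $p\colon\E\to\B$, then $\W$ satisfies \ax{SF}.
\end{prop}

\begin{proof}
Fix $v$, $\sigma$ and $w$. We construct a 1-fibration in which $\Ore(v,\sigma,w)$ occurs as a category of fractions.

The categories $M(z,y)$ of (\ref{M}) form a 2-functor $(\B/A)^{\rm op}\times\B/Y\to\Cat$. Arrows $(s,\delta)\colon z'\to z$ and $(h,\eta)\colon y\to y'$ act by sending $(t,u,\alpha,g,\varepsilon)$ to
\[
(t,\,us,\,\alpha s\cdot\delta,\,gs,\,\varepsilon s)\qquad\text{and}\qquad(t,\,u,\,\alpha,\,hg,\,\eta g\cdot\varepsilon)
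\]
respectively, and 2-cells act by whiskering. Let $\E$ be the collage of this 2-functor. Thus $\E$ consists of disjoint full copies of $\B/A$ and $\B/Y$, with
\[
\E(z,y)=M(z,y),\qquad\E(y,z)=\emptyset\qquad(z\in\B/A,\ y\in\B/Y).
\]
Define $p\colon\E\to\B$ to be the domain projection on both slices and $(t,u,\alpha,g,\varepsilon)\mapsto g$ on $M(z,y)$.

Every arrow within one of the two slices is cartesian. When the test object $d$ lies in the same slice, this follows by pasting pullbacks, since the hom-categories of a slice are fibres. For an arrow of $\B/A$ and $d\in\B/Y$, both sides of the defining functor are empty. For an arrow of $\B/Y$ and $d\in\B/A$, it follows by pasting pullbacks in (\ref{M}). An arrow $s$ into the domain of an object $e$ of either slice has the lift $(s,{\rm id})\colon es\to e$. So $p$ is a 1-fibration.

Let $a$ be the object $1_A$ of $\B/A$. By hypothesis $\Fr_\E(a,-)$ inverts $\W_p$, and by Lemma~\ref{inherit} we have $\Fr_\E(a,e)\simeq\colim_z\E(z,e)$. The arrow $v\to1_A$ of $\B/A$ lies in $\W_p$, so
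\[
\colim_z\sh{z,v}\simeq\colim_z\sh{z,1_A}\simeq[0].
\]
The arrow $w\to1_Y$ of $\B/Y$ also lies in $\W_p$, so (\ref{goodmap}) is an equivalence. Together these give \ax{SF}.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $\W$ be a class of arrows in a bicategory $\B$ that contains the identities and is closed under invertible 2-cells. Consider the statements:
\begin{enumerate}
\item[(a)] $\W$ satisfies \ax{O0}--\ax{O2};
\item[(b)] $\W$ satisfies \ax{SF};
\item[(c)] $(\E,\W_p)$ admits fractions for every 1-fibration $p\colon\E\to\B$.
\end{enumerate}
Then (a) implies (b), and (b) is equivalent to (c). If all 2-cells of $\B$ are invertible, each of the three is equivalent to \ax{O0}.

Under any of these conditions, $\B[\W^{-1}](A,X)\simeq\Fr(A,X)$ for all $A$ and $X$. The composite of spans $(v,f)$ and $(w,h)$ is isomorphic to $(vu,hg)$ for any object $(u,g,\varepsilon)$ of $\Lift(v,f,w)$.
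\end{thm}

\begin{proof}
Proposition~\ref{OimpliesSF} shows that (a) implies (b). Lemma~\ref{inherit} and Proposition~\ref{SFsuffices} show that (b) implies (c), and Proposition~\ref{necessity} is the converse. The formula for the hom-categories is (c) for the identity of $\B$. The formula for composites holds because $Ju$ is an equivalence and $\varepsilon$ gives $(Jw)^{-1}Jf\cong Jg\,(Ju)^{-1}$.

Suppose that all 2-cells are invertible. Then each $\sigma$ is isomorphic to a constant functor, and $\Lift(v,\sigma,w)\simeq\Lift(v,\sigma(0),w)$. So \ax{O0} implies (a). For $k=0$, the diagram $M(-,w)$ is the diagram of groupoids (\ref{liftpresheaf}), and its colimit in $\Cat$ is the fundamental groupoid of $|\Lift(v,f,w)|$. So (b) implies \ax{O0}.
\end{proof}

\begin{rmks}
\begin{enumerate}
\item By the Yoneda lemma and the universal property of $J$, the localization is biequivalent to the opposite of the full sub-2-category of $\Hom(\B,\Cat)$ on the objects $\Fr(A,-)$. This determines the horizontal composition of 2-cells, with no coherence conditions left to check.
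\item If $\B$ has small hom-categories and each $\W/A$ is essentially small, then the theorem shows that the hom-categories of the localization are essentially small.
\end{enumerate}
\end{rmks}

\section{Higher Dimensions and the Filtered Case}\label{higher}

We now turn to our second goal. In this section $\C$ is either a bicategory, with $\V=\Cat$, or a small $\infty$-category enriched in a presentably symmetric monoidal $\infty$-category $\V$. We write $\mathbf 1$ for the unit of $\V$ and $\C_0$ for the underlying $\infty$-category, whose mapping spaces are $\Map(\mathbf 1,\C(A,X))$. The class $\W$ of arrows of $\C_0$ contains the identities and is closed under homotopy.

We need the following standard facts from \cite{GH,He,Hi}. The $\infty$-category of $\V$-categories has colimits, and $\Fun_\V(-,\D)$ turns them into limits. Enriched functors from the free $\V$-category on $K$ to $\D$ are functors $K\to\D_0$. Colimits in $\Fun_\V(\C,\V)$ are computed pointwise, and $\Map(\C(Z,-),H)\simeq\Map(\mathbf 1,H(Z))$.

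Define $\C[\W^{-1}]$ as the pushout that collapses each arrow of $\W$ along $[1]\to[0]$. The functor $\D_0\to\Fun([1],\D_0)$ is fully faithful with image the equivalences. So $\Fun_\V(\C[\W^{-1}],\D)$ is the full subcategory of $\Fun_\V(\C,\D)$ on the functors that invert $\W$. Let $\W/A$ be the full subcategory of $\C_0/A$ on the arrows in $\W$, and put $\Fr(A,X)=\colim_z\C(Z,X)$. Then (\ref{rep}) holds for mapping spaces, and Lemma~\ref{criterion} holds with the same proof. For $\sigma\colon\theta\to\C(A',Y)$ in $\V$, we define $\Lift(v,\sigma,w)$ by (\ref{liftpresheaf}), with $\theta$ in place of $[k]$ and the mapping spaces of $\W/A$ in place of $\sh{z,v}^\simeq$.

\begin{thm}\label{enriched}
Let $\Theta\subset\V$ be a small dense full subcategory. Suppose that $\Lift(v,\sigma,w)$ is weakly contractible for all $v,w\in\W$ and all $\sigma$ with domain in $\Theta$. Then $(\C,\W)$ admits fractions.
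\end{thm}

\begin{proof}
Density says that the nerve $\V\to\mathcal P(\Theta)$ is fully faithful, so $\Gamma$ and $F_X$ can be defined as in Section~\ref{sufficiency}. Take $P=F_Y$ in the proof of Proposition~\ref{OimpliesSF}. At each $\theta\in\Theta$, the map (\ref{levelwise}) is a colimit of equivalences $|\Lift(v,\sigma,w)|\to*$. So $\Gamma F_X\to\Gamma F_Y$ is an equivalence, and Lemma~\ref{criterion} applies.
\end{proof}

For the filtered case, assume that $\V$ is compactly generated and that $\mathbf 1$ is compact. Choose a set $\G$ of maps between compact objects such that every map with the right lifting property against $\G$ is an equivalence. The set of all maps between compact objects is one choice.

\begin{dfn}\label{locally}
A map $i$ in $\V$ \emph{lifts locally} if the following holds for each $w\colon X\to Y$ in $\W$ and each object $A$. Every commutative square from $i$ to $w_*\colon\C(A,X)\to\C(A,Y)$ has a diagonal filler after restriction along some arrow $Z\to A$ in $\W$.
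\end{dfn}

\begin{thm}\label{filtered}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\W$ satisfies \ax{WB2} and each map in $\G$ lifts locally;
\item[(b)] $(\C,\W)$ admits fractions and each $\W/A$ is cofiltered.
\end{enumerate}
When they hold, $\Lift(v,\sigma,w)$ is weakly contractible for each $\sigma$ with compact domain.
\end{thm}

\begin{proof}
Assume (a). By Lemma~\ref{cells}, every map between compact objects lifts locally. To see that the non-empty $\infty$-category $\W/A$ is cofiltered, it suffices by \cite[5.3.1.1 and 5.3.1.13]{HTT} to show the following: for $j\ge-1$, each map $S^j\to\Map_{\W/A}(z,z')$ factors through a point after restriction along some $z''\to z$. Here $S^{-1}=\emptyset$. Such a map is a square from $S^j\otimes\mathbf 1\to\mathbf 1$ to $z'_*\colon\C(Z,Z')\to\C(Z,A)$. It has a filler after restriction along some $u\in\W$. By \ax{WB2} there is a $u'$ with $zuu'\in\W$, and we take $z''=zuu'$.

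Now consider a square from a map in $\G$ to $\Fr(A,w)$, with $w\in\W$. By compactness it comes from some stage $z$ of the filtered colimit. It has a filler after restriction along some $u\in\W$, and hence at a stage $zuu'$ as above. So $\Fr(A,w)$ is an equivalence, and (b) follows from Lemma~\ref{criterion}.

Assume (b). Let $h\colon X\to Y$ be any arrow for which $\Fr(A,h)$ is an equivalence. Take a square from a map between compact objects to $h_*\colon\C(A,X)\to\C(A,Y)$, and restrict it to each stage $z$. The space of fillers is a finite limit of mapping spaces out of compact objects, so it commutes with the filtered colimit. It is non-empty in the colimit, and therefore at some stage $z\in\W$. For $h\in\W$, this says that the maps in $\G$ lift locally. For a composite $h=vw\colon X\to A$ of arrows in $\W$, apply it to $\emptyset\to\mathbf 1$ and the element $1_A$. We get $vwg\simeq z\in\W$ for some $g$, which is \ax{WB2}.

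Finally, let $\theta$ be the compact domain of $\sigma$. Filtered colimits commute with the pullback in (\ref{liftpresheaf}). So $|\Lift(v,\sigma,w)|$ is a fibre of the equivalence $\Map(\theta,\Fr(A,w))$, and is contractible.
\end{proof}

\begin{cor}\label{PScase}
A class $\W$ in a bicategory $\B$ satisfies \ax{WB1}--\ax{WB5} if and only if $(\B,\W)$ admits fractions and each $\W/A$ is cofiltered. In that case:
\begin{enumerate}
\item $\W$ satisfies \ax{O0}--\ax{O2};
\item $\Fr(A,X)$ is the hom-category described in \cite{PS};
\item $\B[\W^{-1}]$ is also the localization of $\B$ among $(\infty,2)$-categories.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\G$ consist of $\emptyset\to[0]$, $\{0,1\}\to[1]$ and $(0\rightrightarrows1)\to[1]$. The corresponding lifting properties say that a functor is essentially surjective, full and faithful. Their local versions are the three axioms of \cite{BPS}: condition \ax{WB3}, the first half of \ax{WB4}, and
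\begin{equation}\label{cancel}
w\in\W,\ w\beta_1=w\beta_2\quad\Longrightarrow\quad\beta_1r=\beta_2r\ \text{ for some } r\in\W.
\end{equation}
The second half of \ax{WB4} with $u_1=u_2=1$ gives (\ref{cancel}) by interchange; this is Tommasini's lemma in \cite[Section 2]{PS}. So \ax{WB1}--\ax{WB5} imply Theorem~\ref{filtered}(a).

Conversely, assume the equivalent conditions of that theorem, and let $(u_i,\beta_i)$ be two liftings of $\alpha\colon wf\Rightarrow wg$. Cofilteredness gives $\varepsilon\colon u_1s\cong u_2t$ with $u_1s\in\W$. The cells $g\varepsilon\cdot\beta_1s$ and $\beta_2t\cdot f\varepsilon$ agree after whiskering with $w$, hence after restriction along some $r\in\W$. By \ax{WB2} we can restrict further so that $u_1srr'\in\W$. This proves \ax{WB4}.

Part 1 follows from the last statement of Theorem~\ref{filtered}. For part 2, recall that hom-sets in a filtered colimit of categories are filtered colimits of hom-sets. So the morphisms $(z,f)\to(z',f')$ form the filtered colimit of the sets of 2-cells $fu\Rightarrow f'u'$, indexed by the isomorphisms $zu\cong z'u'$ with $zu\in\W$. These are the 2-cell diagrams modulo common refinement, as in \cite{PS}.

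For part 3, apply Theorem~\ref{enriched} with $\V=\Cat_\infty$ and $\Theta=\Delta$. Its hypothesis holds by Theorem~\ref{filtered}. The inclusion $\Cat\to\Cat_\infty$ preserves filtered colimits, so the comparison between the two localizations is an equivalence on hom-categories. Both have the objects of $\B$.
\end{proof}

\begin{eg}
For $\V$ the $\infty$-category of $(\infty,m)$-categories, a suitable set $\G_m$ is defined recursively. Let $\G_0$ consist of the maps $S^j\to*$ for $j\ge-1$. Let $\G_{m+1}$ consist of $\emptyset\to*$ and the maps $\Sigma i$ for $i\in\G_m$, where $\Sigma K$ has two objects $0,1$ and its only non-trivial hom is $K$, from $0$ to $1$. By induction, a functor with the right lifting property against $\G_{m+1}$ is essentially surjective and an equivalence on homs. Theorem~\ref{filtered} thus gives a calculus of fractions for $(\infty,n)$-categories, for each finite $n\geq1$.

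Starting instead from sets, with the maps $\emptyset\to*$ and $*\sqcup*\to*$, we get finitely many axioms for weak $n$-categories. For a weak 3-category, viewed as enriched in bicategories, they are \ax{WB2} and the following. After restriction along an arrow of $\W$, arrows lift through $w\in\W$ up to equivalence, 2-cells lift up to invertible 3-cells, 3-cells lift, and equalities of 3-cells lift.
\end{eg}

\section{Examples: An Application to Topological Categories}\label{examples}

We give a practical way to verify the new conditions and apply it to topological categories. Two small examples then mark the limits of Theorem~\ref{main}.

A \emph{universal lift} of $\sigma\colon[k]\to\B(A',Y)$ through $w$ is a triple $(u,\rho,\varepsilon)$ that is terminal among all such triples, with no condition on $u$.

\begin{prop}\label{universal}
Let $\W$ be generated by a class $\W_0$ under identities, composition and invertible 2-cells. Suppose that for $k\le2$ each $\sigma$ has a universal lift through each $w\in\W_0$ with the appropriate codomain, and that its arrow $u$ lies in $\W$. Then $\W$ satisfies \ax{O0}--\ax{O2}.
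\end{prop}

\begin{proof}
Take a universal lift $(u_1,\rho_1,\varepsilon_1)$ of $\sigma$ through $w_1$, and then a universal lift $(u_2,\rho_2,\varepsilon_2)$ of $\rho_1$ through $w_2$. By pasting pullbacks, they give a universal lift through $w_1w_2$, with arrow $u_1u_2\in\W$. So the hypothesis extends to all of $\W$. For $v\in\W$ we have $vu\in\W$, so the universal lift is a terminal object of $\Lift(v,\sigma,w)$.
\end{proof}

This applies, for instance, when $\W$ is closed under composition, bipullbacks and cotensors with $[1]$ and $[2]$, and these limits exist. Then $u$ is the bipullback of $w^{[k]}$ along $A'\to Y^{[k]}$.

\begin{eg}\label{topcat}
Let $\B$ be the 2-category of categories internal to topological spaces. An \emph{essential equivalence} is an internally fully faithful $w\colon X\to Y$ for which the map $X_0\times_{Y_0}Y^{\rm iso}\to Y_0$, sending $(x,\,wx\cong y)$ to $y$, has a local section near each point. Regard $\mathbb R$ as a topological category with only identity arrows. Let $\W$ be generated by the essential equivalences and the projections $Y\times\mathbb R\to Y$.

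Essential equivalences are stable under pseudo pullback, and they induce fully faithful functors $\B(Z,X)\to\B(Z,Y)$. A lift of $\sigma u$ therefore amounts to a lift of each of its $k+1$ vertices, and $k+1$ successive pseudo pullbacks give a universal lift. For a projection, note that $\B(Z,\mathbb R)$ is a discrete category. A lift of $\sigma u$ is then just an arrow $Z\to\mathbb R$, and the universal lift has $u\colon A'\times\mathbb R\to A'$. By Proposition~\ref{universal} and Theorem~\ref{main}, the pair $(\B,\W)$ admits fractions.

Non-invertible 2-cells survive in this localization. Give $[1]$ the discrete topology. Then $\B(Z,[1])$ is the poset of clopen subsets of $Z_0$ that are closed under outgoing arrows. Projections induce isomorphisms of these posets because $\mathbb R$ is connected. Essential equivalences do so because they are equivalences of the underlying categories and have local sections. Hence $\Fr(1,[1])\simeq[1]$.

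Finally, $J$ is not the localization at any class $\W'$ satisfying \ax{WB1}--\ax{WB5}. Suppose it were. The points $0,1\colon1\to\mathbb R$ are sections of an arrow in $\W$, so they become isomorphic. By Corollary~\ref{PScase}, there is a 2-cell between their restrictions along some $Z\to1$ in $\W'$. This forces $Z=\emptyset$, so $J$ inverts $\emptyset\to1$. But each arrow of $\W$ with codomain $1$ has non-empty domain. So $\Fr(1,\emptyset)$ is empty, a contradiction.
\end{eg}

\begin{eg}
In \ax{O0} we cannot replace ``simply connected'' by ``connected''. Let $\B$ have one object and arrows $w^n$ for $n\ge0$. Let the 2-cells $w^n\Rightarrow w^n$ form the group $G=\mathbb Q/\mathbb Z$, and let there be no others. The horizontal composite of $a\colon w^m\Rightarrow w^m$ after $b\colon w^n\Rightarrow w^n$ is $a+2^mb$. Let $\W$ contain all arrows.

Lifts exist because the arrows commute. Any two lifts through $w^m$ can be restricted so as to have the same $u$, and they are then isomorphic because multiplication by $2^m$ is surjective. So every $\Lift(v,\sigma,w^m)$ is connected. The diagram defining $\Fr(*,*)$ splits according to $d=\deg f-\deg z$. For $d\ge0$ its transition functors are equivalences, so the corresponding summand of $\Fr(*,*)$ is the one-object groupoid $G$. From $d=0$ to $d=1$, the functor $\Fr(*,w)$ is multiplication by $2$, which is not faithful. So $(\B,\W)$ does not admit fractions.
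\end{eg}

\begin{eg}
The 1-fibrations in Theorem~\ref{main}(c) cannot be omitted. Let $\B$ be the category of non-empty finite sets, and let $\W$ contain all maps. Then $\Fr(A,X)$ is the fundamental groupoid of the category of spans from $A$ to $X$. This is trivial, as $A\times X$ is a terminal span, so $(\B,\W)$ admits fractions by Lemma~\ref{criterion}. However, \ax{WB3} fails for the two maps from a point to a two-element set, so \ax{SF} fails.
\end{eg}

\appendix

\section{Truncated Nerves}

Here we prove the two facts about the adjunction $\tau\dashv N$ that were used in Section~\ref{sufficiency}. We write $L_k$ and $M_k$ for latching and matching objects.

\begin{lma}\label{dense}
The functor $N\colon\Cat\to\mathcal P(\Theta)$ is fully faithful. For each category $K$ and $k\le2$, the matching map $(NK)_k\to M_k(NK)$ is $(1-k)$-truncated.
\end{lma}

\begin{proof}
The full nerve $K\mapsto\Map([\bullet],K)$ into simplicial spaces is fully faithful \cite[Section 3]{Re}. Its $k$-th matching object is the groupoid of diagrams in $K$ indexed by the simplicial set $\partial\Delta^k$. For $k\ge3$ the category presented by $\partial\Delta^k$ is $[k]$, so the matching map is an equivalence. The full nerve is therefore the right Kan extension of $NK$, and $N$ is fully faithful.

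For $k=0$ the matching map is $K^\simeq\to*$. For $k=1$ its fibres are the hom-sets of $K$. For $k=2$ it is the full inclusion of the commutative triangles among all triangles. This proves the second claim.
\end{proof}

\begin{lma}\label{connectivity}
Let $q\colon P\to Q$ be a map in $\mathcal P(\Theta)$ such that $q_k$ is $(1-k)$-connected for $k=0,1,2$. Then $\tau q$ is an equivalence.
\end{lma}

\begin{proof}
We must show that each map $P\to NK$ has a contractible space of extensions to $Q$. We extend one degree at a time, using the Reedy structure \cite[Section A.2.9]{HTT}. Given an extension in degrees below $k$, the extensions to degree $k$ are the diagonal fillers of
\[
\xymatrix{
P_k\sqcup_{L_kP}L_kQ\ar[r]\ar[d] & (NK)_k\ar[d]\\
Q_k\ar[r] & M_k(NK).
}
\]
The map $L_kq$ is a colimit of maps $q_j$ with $j<k$, so it is $(1-k)$-connected. The same then holds for its pushout $P_k\to P_k\sqcup_{L_kP}L_kQ$, and by cancellation for the left-hand map of the square. The right-hand map is $(1-k)$-truncated by Lemma~\ref{dense}. Hence the space of fillers is contractible.
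\end{proof}

\section{Local Lifting of Compact Maps}

We keep the assumptions of Theorem~\ref{filtered}. The next lemma generalizes the result of \cite[Section 2]{PS} that invertible 2-cells have invertible liftings. Its proof follows the idea of the fat small object argument \cite{MRV}.

\begin{lma}\label{cells}
If $\W$ satisfies \ax{WB2} and each map in $\G$ lifts locally, then every map between compact objects of $\V$ lifts locally.
\end{lma}

\begin{proof}
Let $\mathcal S$ be the class of maps between compact objects that lift locally. It contains $\G$ and the equivalences. It is closed under retracts and under pushouts along maps of compact objects, as for any lifting property. It is also closed under composition: two successive lifting problems are solved after restricting along $u\in\W$ and then along $u'\in\W$, and \ax{WB2} gives $uu'u''\in\W$.

Fix a compact object $K$. Call $K\to L$ \emph{approximable} if every map $K'\to L$ under $K$, with $K'$ compact, factors under $K$ through some $K\to L'$ in $\mathcal S$. The identity of $K$ is approximable. By compactness, so is a filtered colimit of approximable maps.

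Suppose that $K\to L$ is approximable, and form a pushout $L\sqcup_ST$ along a map $S\to T$ in $\G$. Write $L$ as a filtered colimit of compact objects $L_j$ under $K\sqcup S$. A map $K'\to L\sqcup_ST$ as above factors under $K$ through some $L_j\sqcup_ST$. The map $L_j\to L$ factors under $K$ through some $K\to L'$ in $\mathcal S$. So our map factors through $L'\sqcup_ST$, and the composite $K\to L'\to L'\sqcup_ST$ lies in $\mathcal S$. Thus $K\to L\sqcup_ST$ is approximable.

By the small object argument \cite[Proposition 1.4.7]{DAG}, any $i\colon K\to L$ is a transfinite composite of pushouts of maps in $\G$, followed by a map with the right lifting property against $\G$. The latter is an equivalence, so $i$ is approximable. When $L$ is compact, factoring its identity shows that $i$ is a retract of a map in $\mathcal S$.
\end{proof}

\end{document}
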